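\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}
\renewcommand{\baselinestretch}{1.15}
\newcommand{\demo}{\noindent{\bf Proof: }}

\newtheorem{Proposition}{\bf Proposition}[section]
\newtheorem{Theorem}[Proposition]{\bf Theorem}
\newtheorem{Lemma}[Proposition]{\bf Lemma}
\newtheorem{Remark}[Proposition]{\bf Remark}
\newtheorem{Example}[Proposition]{\bf Example}
\newtheorem*{TheoremMain}{\bf Theorem \ref{main}}
\newtheorem*{TheoremMult}{\bf Theorem \ref{mult}}
\newtheorem*{TheoremAR}{\bf Theorem \ref{ar}}

\newcommand{\rn}{\operatorname{rn}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\adeg}{\operatorname{adeg}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
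\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bq}{\mathbb{Q}}

\begin{document}

\title[Integral degree, multiplicity and reduction numbers]
{Integral degree, multiplicity and reduction numbers in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a noetherian ring containing $\bq$, Giral and Planas-Vilanova showed that the integral degree $d$ exceeds by one the largest reduction number of a regular ideal with a principal reduction. We extend their theorem to a sharp bound in every characteristic. Their equality persists if $d!$ is a unit, and it can fail in every characteristic $p\leq d$. We also prove that these invariants are finite for every noetherian local ring, and at most the multiplicity if the ring is formally unmixed, mixed characteristic included. This yields a uniform Artin-Rees number for all ideals having a principal reduction. We show that there is no such number for two-generated ideals.
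\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative noetherian ring, $I$ an ideal of $A$ and $M$ a finitely generated $A$-module. Given $x\in I$, one says that $(x)$ is a {\em principal reduction} of $I$ with respect to $M$ when $I^{n+1}M=xI^{n}M$ for some $n\geq 0$. For $M=A$ the module is not mentioned and the least such $n$ is the reduction number $\rn_{(x)}(I)$. If $I$ is regular, that is, contains a non zero divisor, this number does not depend on $x$ (see \cite{gp}, Section~7) and is written $\rn(I)$. Set
\[
\sigma(A)=\sup\{\rn(I)\mid I\mbox{ a regular ideal with a principal reduction}\}+1.
\]
Let $\overline{A}$ be the integral closure of $A$ in its total quotient ring. The {\em integral degree} $\ud_A(\overline{A})$ is the least $d$, possibly infinite, such that every element of $\overline{A}$ is a root of a monic polynomial of degree $d$ over $A$.

D'Anna, Guerrieri and Heinzer bounded these reduction numbers in terms of the number of generators of $\overline{A}$, when it is finite (\cite{dgh}, Corollary~5.2). Giral and Planas-Vilanova introduced the integral degree and proved that
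\begin{equation}\label{formula}
\ud_A(\overline{A})=\sigma(A)
\end{equation}
whenever $A\supset\bq$ (\cite{gp}, Theorem~7.1). They also showed that the integral degree is finite if $\overline{A}$ is a finite module or if $A$ is local of dimension one. The invariant was studied further in \cite{gopp}. Our main result extends their theorem to all characteristics.

\begin{TheoremMain}
Let $A$ be a noetherian ring of finite integral degree $d$. Let $I$ be a regular ideal with a principal reduction $(x)$, and let $I/(x)$ be generated by $g\geq 1$ elements. Set
\[
\beta=\max_{q}\,\{\,q(\lfloor d/q\rfloor-1)+g(q-1)\,\},
\]
where $q$ runs over $1$ and the powers $q\leq d$ of the prime numbers that are not units in $A$.
\begin{itemize}
\item[$(a)$] If all residue fields of $A$ have at least $d$ elements, then $\rn(I)\leq\beta$.
\item[$(b)$] In any case, $\rn(I)\leq\beta+(d-1)^2$.
\item[$(c)$] If $d!$ is a unit in $A$, then $\ud_A(\overline{A})=\sigma(A)$.
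\end{itemize}
\end{TheoremMain}

The value $\beta$ is attained by complete local domains for every $d$, every $g$ and every residue field of characteristic $p>0$, in both equal and mixed characteristic (Example~\ref{sharp}). Thus \eqref{formula} holds for all local rings of integral degree $d$ and residue characteristic $p$ if and only if $p>d$. For $p\leq d$ there are even noetherian rings of integral degree $d$ with $\sigma(A)=\infty$ (Example~\ref{infinite}). The hypothesis in $(a)$ cannot be omitted (Example~\ref{small}). For residue fields with fewer than $d$ elements, we determine the optimal bound only up to the additive term in $(b)$.

In small characteristic, then, a bound independent of the ideal must come from another invariant. The multiplicity $e(A)$ provides one. Below, $\adeg$ is the arithmetic degree, whose definition is recalled in Section~\ref{ass}.

\begin{TheoremMult}
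Let $A$ be a noetherian local ring. Then
\[
\ud_A(\overline{A})\leq\sigma(A)\leq\adeg(\widehat{A})<\infty.
\]
In particular, if $\widehat{A}$ is unmixed, then $\ud_A(\overline{A})\leq\sigma(A)\leq e(A)$.
\end{TheoremMult}

The last assertion covers Cohen-Macaulay local rings and excellent local domains, and is sharp in every positive dimension. In dimension one, the resulting bound for the integral degree is \cite{gp}, Proposition~6.5. A close antecedent is Vasconcelos' bound for the reduction number of a graded algebra of characteristic zero by its arithmetic degree, obtained from the Cayley-Hamilton theorem (\cite{vasconcelos}). Two difficulties arise outside characteristic zero. Integral equations cannot be polarized, and in mixed characteristic a minimal reduction of the maximal ideal need not come from a regular subring. We overcome the first with the direct summand theorem and the second with perfectoid big Cohen-Macaulay algebras.

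The uniform Artin-Rees numbers of \cite{gp}, Theorems~8.1 and 8.3, require $A\supset\bq$, a finite integral degree and regularity conditions on the reduction. Over a local ring we obtain a uniform number without any of these.

\begin{TheoremAR}
Let $A$ be a noetherian local ring, $N\subsetneq M$ finitely generated $A$-modules and $a=\adeg(\widehat{M/N})$. If an ideal $I$ has a principal reduction with respect to $M/N$, then, for all $n\geq a$,
\[
I^nM\cap N=I^{n-a}(I^aM\cap N).
\]
\end{TheoremAR}

Uniform numbers were known to exist for principal ideals (\cite{ocarroll}) and in dimension one (\cite{planas}, \cite{striuli}), and to fail for three-generated ideals (\cite{wang}). The two-generated case is raised in the introduction of \cite{gp}. Example~\ref{two} settles it in the negative.

Sections~\ref{forms}, \ref{ass} and \ref{factor} contain the tools and are independent of one another. They treat algebras whose linear forms are nilpotent, the passage from domains to modules, and a factorization theorem in mixed characteristic. Theorem~\ref{main} and its sharpness occupy Section~\ref{idrn}, the multiplicity bound is proved in Section~\ref{mrn}, and Section~\ref{uar} deals with Artin-Rees numbers. Results of \cite{gp} are numbered as in the arXiv version.

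\section{Powers of linear forms}\label{forms}

For an infinite field, part $(a)$ below is a case of Pardue's formula for the regularity of principal $p$-Borel ideals (see \cite{ah}, \cite{hp}). We give a direct argument.

\begin{Lemma}\label{nil}
Let $G$ be a standard graded algebra over a field $k$, generated by $z_1,\ldots,z_g\in G_1$. Suppose that $z^d=0$ for all $z\in G_1$. Let $\beta$ be the maximum of $q(\lfloor d/q\rfloor-1)+g(q-1)$ over $q=1$ and, if $k$ has characteristic $p>0$, over the powers $q\leq d$ of $p$.
\begin{itemize}
\item[$(a)$] If $|k|\geq d$, then $G_n=0$ for all $n>\beta$.
\item[$(b)$] In any case, $G_n=0$ for all $n>\beta+(d-1)^2$.
\end{itemize}
\end{Lemma}

\demo Suppose that $|k|\geq d$. The polynomial $(\sum T_iz_i)^d$, with coefficients in $G_d$, vanishes on $k^g$. Since $z_i^d=0$, its degree in each $T_i$ is less than $|k|$. Hence it is zero, that is, $\binom{d}{\alpha}z^\alpha=0$ whenever $|\alpha|=d$. In characteristic zero this proves both assertions.

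In characteristic $p$, write $d=\sum_{j=0}^{s}d_jp^j$ with $0\leq d_j<p$ and $d_s\neq0$. In $k[Z_1,\ldots,Z_g]$ one has
\begin{equation}\label{digits}
\Big(\sum_i Z_i\Big)^d=\prod_{j=0}^s\Big(\sum_i Z_i^{p^j}\Big)^{d_j}.
\end{equation}
Thus, if $\alpha=\sum_jp^j\alpha_j$ with $\alpha_j\in\mathbb{N}^g$ and $|\alpha_j|=d_j$, then $\binom{d}{\alpha}=\prod_j\binom{d_j}{\alpha_j}\neq0$ in $k$, and $z^\alpha=0$.

Let $|\gamma|>\beta$. For each $q=p^j\leq d$ we have $\sum_i\lfloor\gamma_i/q\rfloor\geq\lfloor d/q\rfloor$, since otherwise $|\gamma|\leq q(\lfloor d/q\rfloor-1)+g(q-1)$. We choose $\alpha_s,\ldots,\alpha_0$ in this order. If $\gamma'=\gamma-\sum_{l>j}p^l\alpha_l$ lies in $\mathbb{N}^g$, then
\[
\sum_i\lfloor\gamma'_i/p^j\rfloor\geq\lfloor d/p^j\rfloor-\sum_{l>j}d_lp^{l-j}=d_j.
\]
So there is $\alpha_j$ with $|\alpha_j|=d_j$ and $p^j\alpha_j\leq\gamma'$ componentwise. In the end $\alpha\leq\gamma$, whence $z^\gamma=0$. This proves $(a)$.

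For $(b)$ we may assume that the characteristic is $p$. Set $w=\sum d_j\leq d$ and write $G=k[Z]/\fc$. For any set $U$ of $w$ indices, $\fc$ contains
\[
\sum_{U'\subseteq U}(-1)^{w-|U'|}\Big(\sum_{i\in U'}Z_i\Big)^d.
\]
This is the sum of the terms of $(\sum_{i\in U}Z_i)^d$ involving all $w$ variables. The right side of \eqref{digits} has $w$ factors, so this sum is nonzero and all its exponents are at most $p^s$. Fix a monomial order. A monomial outside the initial ideal of $\fc$ therefore has at most $w-1$ exponents $\geq p^s$, and it has no exponent $\geq d$. Its degree is at most $g(p^s-1)+(w-1)(d-p^s)\leq\beta+(d-1)^2$. These monomials span $G$. \qed

\section{Reduction number and associated primes}\label{ass}

Let $A$ be noetherian and $M$ a finitely generated $A$-module. Let $\ell_\fp(M)$ be the length of $H^0_{\fp A_\fp}(M_\fp)$, which is nonzero exactly when $\fp\in\Ass M$. Set
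\[
\Sigma(M)=\sum_{\fp\in\Ass M}\ell_\fp(M)\,\sigma(A/\fp),\qquad
\adeg(M)=\sum_{\fp\in\Ass M}\ell_\fp(M)\,e(A/\fp),
\]
the latter for $A$ local. If $A$ is local and unmixed, then $\adeg(A)=e(A)$ by the associativity formula.

\begin{Lemma}\label{kill}
The ideal $\prod_{\fp\in\Ass M}\fp^{\ell_\fp(M)}$ annihilates $M$.
\end{Lemma}

\demo Let $\fp$ be maximal in $\Ass M$ and $M'=M/(0:_M\fp)$. Generators of $\fp$ embed $M'$ in a direct sum of copies of $M$, so $\Ass M'\subseteq\Ass M$. If $\fq\in\Ass M$ and $\fq\neq\fp$, then $M'_\fq=M_\fq$. Since $(0:_M\fp)_\fp$ is nonzero of finite length, $\ell_\fp(M')<\ell_\fp(M)$. Now use induction on $\sum_\fq\ell_\fq(M)$. \qed

\begin{Proposition}\label{devissage}
Let $M\neq0$, suppose that $a=\Sigma(M)$ is finite, and let $(x)$ be a reduction of $I$ with respect to $M$. Then
\[
I^aM=xI^{a-1}M\qquad\mbox{and}\qquad(0:_Mx)\cap I^aM=0.
\]
\end{Proposition}

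\demo The Rees module $\oplus_nI^nM$ is finite over $A[xt]$. If $\fp\in\Ass M$, it contains a copy of $\oplus_nI^n(A/\fp)$, which is therefore finite too. So $x$ generates a reduction of $I$ modulo $\fp$. If $x\in\fp$, this forces $I\subseteq\fp$. Otherwise $x$ is regular modulo $\fp$. In both cases
\[
I^{\sigma(A/\fp)}=xI^{\sigma(A/\fp)-1}+\big(\fp\cap I^{\sigma(A/\fp)}\big).
\]
Multiply these equalities, taking each one $\ell_\fp(M)$ times. We get $I^a\subseteq xI^{a-1}+\prod\fp^{\ell_\fp(M)}$, and Lemma~\ref{kill} gives the first assertion.

Let $L=H^0_{(x)}(M)$. Then $a=a'+a''$, where $a'=\Sigma(L)$ is the contribution of the primes containing $x$ and $a''=\Sigma(M/L)$ is that of the others. The former contain $I$, so $I^{a'}L=0$ by Lemma~\ref{kill}. If $L=M$, we are done. Otherwise the first assertion for $M/L$ gives $I^{a''}M\subseteq xI^{a''-1}M+L$. By induction on $j$,
\[
I^{a''+j}M\subseteq x^{j+1}I^{a''-1}M+I^jL.
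\]
Taking $j=a'$, we conclude that $I^aM\cap L\subseteq x^{a'+1}M\cap L=x^{a'+1}L=0$. \qed

\section{Factoring a hypersurface in mixed characteristic}\label{factor}

In this section $k$ is a perfect field of characteristic $p$, $W(\cdot)$ denotes Witt vectors, $S=W(k)[[X_1,\ldots,X_n]]$ and $\fn=(p,X_1,\ldots,X_n)$. Let $f\notin pS$ be a prime element of $S$ whose constant term $f(0)$ has finite $p$-adic valuation $m$. Set $R=S/fS$, and let $R^+$ be the integral closure of $R$ in an algebraic closure of its quotient field.

Our aim is to split $f$, after a faithfully flat extension, into at most $m$ factors modulo each of which one has an $R^+$-algebra. The model is the factorization of primitive elements in the Witt vectors of a valuation ring, due to Fargues and Fontaine (\cite{ff}, Chapter~2).

As in \cite{ms}, a {\em perfectoid} ring will be a $p$-torsion free, $p$-adically complete $\mathbb{Z}_p[p^{1/p^\infty}]$-algebra $E$ such that the Frobenius map $E/p^{1/p}E\to E/pE$ is bijective. An $R$-algebra is {\em big Cohen-Macaulay} if every system of parameters of $R$ is a regular sequence on it, with nonzero quotient. We use the following results.
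\begin{itemize}
\item[(P1)] A perfectoid ring $E$ has a perfectoid algebra $E'$, with $E'/pE'$ faithfully flat over $E/pE$, in which every element has a compatible system of $p$-power roots (Andr\'e's flatness lemma, in the form of \cite{bs}, Theorem~7.14).
\item[(P2)] If one system of parameters of $R$ is a regular sequence on a perfectoid $R$-algebra, the $\fn$-adic completion of that algebra is big Cohen-Macaulay (\cite{bh}, Corollary~8.5.3) and perfectoid (\cite{cs}, Proposition~2.1.11).
\item[(P3)] Every perfectoid big Cohen-Macaulay $R$-algebra admits an $R$-algebra map to a perfectoid big Cohen-Macaulay $R^+$-algebra (\cite{ms}, Theorem~G).
\item[(P4)] If $E$ is perfectoid and $E^\flat$ is the inverse limit of $E/pE$ along Frobenius, Fontaine's map $\theta:W(E^\flat)\to E$ is surjective. Its kernel is generated by a non zero divisor in the Jacobson radical (\cite{bms}, Section~3).
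\end{itemize}

Call an $S$-algebra $\Omega$ {\em admissible} if it is faithfully flat and $\fn$-adically complete, $D=\Omega/p\Omega$ is perfect, and each $X_i$ has a compatible system of $p$-power roots in $\Omega$. Such an $\Omega$ is $p$-torsion free and $p$-adically complete. Hence $\Omega=W(D)$ and the $X_i$ are Teichm\"uller representatives.

\begin{Lemma}\label{complete}
Let $\Omega$ be an $S$-algebra with $\Omega\neq\fn\Omega$ and $\Tor^S_1(k,\Omega)=0$. Suppose that $\Omega/p\Omega$ is perfect and that each $X_i$ has a compatible system of $p$-power roots. Then the $\fn$-adic completion $\widehat{\Omega}$ is admissible.
\end{Lemma}

\demo By the local flatness criterion, each $\Omega/\fn^j\Omega$ is flat over $S/\fn^j$. By \cite{stacks}, Tag~0912, the limit $\widehat{\Omega}$ is flat, and the limit commutes with tensoring by finite $S$-modules. So $\widehat{\Omega}/\fn\widehat{\Omega}\neq0$, and $\widehat{\Omega}/p\widehat{\Omega}$ is the completion of a perfect ring along a finitely generated ideal, which is perfect. \qed

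\begin{Lemma}\label{bcm}
Let $\Omega$ be admissible and let $h\in\Omega$ be a non unit dividing $f$. Then there is an $R$-algebra map from $\Omega/h\Omega$ to a perfectoid big Cohen-Macaulay $R^+$-algebra.
\end{Lemma}

\demo The $p$-adic completion of $\Omega\otimes_{\mathbb{Z}_p}\mathbb{Z}_p[p^{1/p^\infty}]$ is perfectoid, since it is $p$-torsion free and reduces modulo $p$ to $D[T^{1/p^\infty}]/(T)$. By (P1) we obtain a perfectoid $\Omega$-algebra $E'$, containing compatible roots $h_j=h^{1/p^j}$, such that $E'/pE'$ is faithfully flat over $D$ and hence over $S/pS$.

Choose $y_1=p,y_2,\ldots,y_n$ so that $f,y_1,\ldots,y_n$ is a system of parameters of $S$. For $1\leq i\leq n$, flatness and $p$-torsion freeness show that $y_i$ is a non zero divisor on $E'/(y_1,\ldots,y_{i-1})$ and that $f$ is a non zero divisor on $E'/(y_1,\ldots,y_i)$. The latter also holds for $h_j$, which divides $f$. So, if $y_iu=h_jv$ modulo $(y_1,\ldots,y_{i-1})$, then $v=y_iv'$ and $u=h_jv'$ modulo the same ideal. Thus $y_i$ is a non zero divisor on $E'/(h_j,y_1,\ldots,y_{i-1})$.

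Set $E''=E'/(h_0,h_1,\ldots)$. A maximal ideal of $\Omega$ containing $h$ contains $\fn\Omega$, and some prime of $E'/pE'$ lies over it. Hence $E''\neq\fn E''$. Passing to the direct limit over $j$, we see that $y_1,\ldots,y_n$ is a regular sequence on the $R$-algebra $E''$. In particular $E''$ is $p$-torsion free. The Frobenius isomorphism $E'/p^{1/p}E'\to E'/pE'$ carries $(h_0,h_1,\ldots)$ onto $(h_0,h_1,\ldots)$, so the $p$-adic completion of $E''$ is perfectoid. Apply (P2) and (P3) to it. \qed

\begin{Lemma}\label{step}
Let $\Omega$ and $h$ be as in Lemma~\ref{bcm}. There exist a map of admissible $S$-algebras $\Omega\to\Omega'$ and a divisor $\xi\in\sqrt{\fn\Omega'}$ of $h$ in $\Omega'$ such that $R\to\Omega'/\xi\Omega'$ extends to $R^+$.
\end{Lemma}

\demo Let $\Omega=W(D)\to E$ be given by Lemma~\ref{bcm}. Set $\Omega_1=W(E^\flat)$ and $\ker\theta=\xi\Omega_1$. As $D$ is perfect, $D\to E/pE$ lifts to $D\to E^\flat$ and induces $\Omega\to\Omega_1$. The composite with $\theta$ is the original map, because a map from $W(D)$ to a $p$-adically complete ring is determined by its reduction modulo $p$. Thus $\Omega_1$ is an $S$-algebra, $\theta$ is $S$-linear, and $\xi$ divides $h$ and $f$.

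We claim that $(\xi,X_1,\ldots,X_n)\Omega_1$ and $\fn\Omega_1$ have the same radical. The first ideal contains $f(0)$, hence $p^m$. Conversely, let $\mathfrak{P}\supseteq\fn\Omega_1$ be prime, so that $\Delta=\Omega_1/\mathfrak{P}$ is a perfect domain. The surjection $\Omega_1\to W(\Delta)$ kills the Teichm\"uller elements $X_i$, so it sends $f$ to $p^m$ times a unit. Since $p$ is a prime element of the domain $W(\Delta)$, the image of $\xi$ is a unit times a power of $p$. It is not a unit, because $\xi$ is in the Jacobson radical. Hence $\xi\in\mathfrak{P}$, which proves the claim.

The $X_i$ form a system of parameters of $R$, so $\xi,X_1,\ldots,X_n$ is a regular sequence on $\Omega_1$. The Koszul grade of a finitely generated ideal depends only on its radical (see \cite{bh}, Section~9.1). Therefore the Koszul complex of $p,X_1,\ldots,X_n$ on $\Omega_1$ is acyclic. In particular $\Tor_1^S(k,\Omega_1)=0$. The claim also gives $\Omega_1\neq\fn\Omega_1$. By Lemma~\ref{complete}, we may take $\Omega'=\widehat{\Omega}_1$. \qed

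\begin{Theorem}\label{split}
There exist a faithfully flat $S$-algebra $\Omega$ and $\xi_1,\ldots,\xi_r\in\Omega$, with $r\leq m$, such that $f\Omega=\xi_1\cdots\xi_r\Omega$ and each map $R\to\Omega/\xi_j\Omega$ extends to $R^+$.
\end{Theorem}

\demo Consider factorizations $f=\xi_1\cdots\xi_rh$ in admissible algebras $\Omega$, where each $\xi_j$ lies in $\sqrt{\fn\Omega}$ and each $R\to\Omega/\xi_j\Omega$ extends to $R^+$. These conditions are preserved by maps of admissible algebras. There is such a factorization with $r=0$, since the $\fn$-adic completion of $\bigcup_jS[X_1^{1/p^j},\ldots,X_n^{1/p^j}]$ is admissible by Lemma~\ref{complete}. If $h$ is not a unit, Lemma~\ref{step} produces one of length $r+1$.

It remains to see that $r\leq m$ always holds. Let $\kappa$ be the residue field of a maximal ideal of $\Omega=W(D)$. The map $W(D)\to W(\kappa)$ kills the $X_i$, sends $f$ to an element of valuation $m$, and sends every $\xi_j$ into $pW(\kappa)$. Thus $r\leq m$. \qed

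\section{Integral degree and reduction number in any characteristic}\label{idrn}

Let $I$ be a regular ideal with a principal reduction $(x)$. Then $x$ is regular, and $H=x^{-1}I$ is an $A$-module with $A\subseteq H\subseteq\overline{A}$. The number $\rn(I)$ is the least $n$ such that $H^n=H^{n+1}$. Taking $H=A+Ab$ with $b\in\overline{A}$ shows that $\ud_A(\overline{A})\leq\sigma(A)$ for every noetherian ring (\cite{gp}, Lemma~6.4). In particular \eqref{formula} always holds when the integral degree is infinite.

\begin{Theorem}\label{main}
Let $A$ be a noetherian ring of finite integral degree $d$. Let $I$ be a regular ideal with a principal reduction $(x)$, and let $I/(x)$ be generated by $g\geq 1$ elements. Set
\[
\beta=\max_{q}\,\{\,q(\lfloor d/q\rfloor-1)+g(q-1)\,\},
\]
where $q$ runs over $1$ and the powers $q\leq d$ of the prime numbers that are not units in $A$.
\begin{itemize}
\item[$(a)$] If all residue fields of $A$ have at least $d$ elements, then $\rn(I)\leq\beta$.
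\item[$(b)$] In any case, $\rn(I)\leq\beta+(d-1)^2$.
\item[$(c)$] If $d!$ is a unit in $A$, then $\ud_A(\overline{A})=\sigma(A)$.
\end{itemize}
\end{Theorem}

\demo We start as in \cite{gp}. For $y\in I$, an integral equation of degree $d$ for $y/x$ gives $y^d\in xI^{d-1}$. Now let $\fm$ be a maximal ideal and consider
\[
G=A/\fm\ \oplus\ \bigoplus_{n\geq1}I^n/(xI^{n-1}+\fm I^n).
\]
This standard graded algebra is generated by $g$ linear forms, and the $d$-th power of every linear form is zero. Let $n$ be the bound in $(a)$ or $(b)$. By Lemma~\ref{nil}, $G_{n+1}=0$ for every $\fm$. By Nakayama's lemma, $I^{n+1}=xI^n$.

If $d!$ is a unit, all residue fields have more than $d$ elements and only $q=1$ occurs. Then $\beta=d-1$ for every $g$, so $\sigma(A)\leq d$. \qed

\medskip

To test these bounds we realize graded algebras by means of a pullback.

\begin{Lemma}\label{pullback}
Let $G=k[Z_1,\ldots,Z_g]/\fc$ be standard graded over a field $k$. Suppose that $z^d=0$ for all $z\in G_+$ and that $Z_1^{d-1}\notin\fc$. Let $V$ be either $k$ or a Cohen ring of $k$. Then there exist a complete local domain $A\supset V$, with residue field $k$ and integral degree $d$, and an ideal $I=(x,y_1,\ldots,y_g)\neq0$ with reduction $(x)$, such that $\rn(I)=\max\{n\mid G_n\neq0\}$.
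\end{Lemma}

\demo Let $\pi:B=V[[Z_1,\ldots,Z_g]]\to G$ be the natural surjection, $A=\pi^{-1}(k)$ and $x=Z_1^d$. Since $V[[Z_1^d,\ldots,Z_g^d]]\subseteq A\subseteq B$, the ring $A$ is a complete noetherian local domain. Since $xB\subseteq A$, we have $\overline{A}=B$. If $b\in B$ has constant term $v$, then $(b-v)^d\in\ker\pi\subseteq A$. An equation of smaller degree for $Z_1$ would give $Z_1^{d-1}\in\fc$. So the integral degree is $d$.

Take $H=A+\sum AZ_i$ and $I=xH$. As $H^n$ contains $\ker\pi$, it equals $\pi^{-1}(G_0\oplus\cdots\oplus G_n)$. Thus $H^n=H^{n+1}$ if and only if $G_{n+1}=0$. \qed

\begin{Example}\label{sharp}{\rm
Let $k$ be a field of characteristic $p>0$ and $d,g\geq1$. There are complete local domains $A$ with residue field $k$ and integral degree $d$, both of characteristic $p$ and of characteristic zero, and ideals $I$ as in Theorem~\ref{main}, with $\rn(I)=\beta$. If $p\leq d\leq g$, then $\sigma(A)>\ud_A(\overline{A})$.}
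\end{Example}

\demo Let $\fc_q=(Z_1^q,\ldots,Z_g^q)^{\lfloor d/q\rfloor}$ and $\fc=\bigcap\fc_q$, where $q=1,p,p^2,\ldots$ and $q\leq d$. If $z$ has no constant term, then $z^q\in(Z_1^q,\ldots,Z_g^q)$ for each $q$, so $z^d\in\fc$. Moreover $Z_1^{d-1}\notin\fc_1$. A monomial of largest degree outside $\fc_q$ is $Z_1^{q(\lfloor d/q\rfloor-1)}(Z_1\cdots Z_g)^{q-1}$. Hence the top degree of $k[Z]/\fc$ is $\beta$, and Lemma~\ref{pullback} applies. If $p\leq d\leq g$, then $\beta\geq g(p-1)\geq d$. \qed

\begin{Example}\label{small}{\rm
There is a complete local domain with residue field $\mathbb{F}_2$ and an ideal $I$ for which $d=3$, $g=2$ and $\beta=2$, but $\rn(I)=3$.}
\end{Example}

\demo Take $\fc=(Z_1^3,Z_2^3,(Z_1+Z_2)^3)+(Z_1,Z_2)^4$ in Lemma~\ref{pullback}. The cube of any element of $G_+$ equals the cube of its linear part, which is zero. On the other hand $G_3\neq0$. \qed

\medskip

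The next example combines purely inseparable extensions, used in \cite{gopp} to separate the integral degree from the number of generators, with the device of infinitely many singular points (compare \cite{gp}, Example~6.6, due to Sally and Vasconcelos).

\begin{Example}\label{infinite}{\rm
For every prime $p$ there is a one-dimensional noetherian domain $A$ of characteristic $p$ with $\ud_A(\overline{A})=p$ and $\sigma(A)=\infty$. Its direct product with a ring from Example~\ref{sharp} has $\sigma=\infty$ and any prescribed integral degree $d\geq p$.}
\end{Example}

\demo Let $L=\mathbb{F}_p(u_1,u_2,\ldots)$ be a rational function field. Partition the variables into sets $U_1,U_2,\ldots$ with $|U_n|=n$. Let $K_n$ be generated over $L^p$ by the variables outside $U_n$, and put $c_n=u_n^p$. Set $B=L[t]$, $P=L^p[t]$ and
\[
A=\{b\in B\mid b(c_n)\in K_n\mbox{ for all }n\}.
\]
Then $B^p\subseteq P\subseteq A$. A given $b\in B$ lies in $K_n[t]$ for almost all $n$, so multiplying it by finitely many factors $t-c_n$ brings it into $A$. Hence $\overline{A}=B$ and $\ud_A(B)\leq p$. Equality holds because a variable in $U_1$ has degree $p$ over $K_1$.

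A nonzero prime of $A$ contains a monic irreducible $h\in P$. Inverting $P\setminus hP$ does not change $A/hA$. If $h$ is none of the $t-c_n$, it turns $A$ into a localization of $B$. If $h=t-c_n$, it turns $A$ into a ring between the localizations of $K_n[t]$ and of its finite extension $B$. So $A/hA$ is noetherian in either case. Thus all primes of $A$ are finitely generated, and $A$ is noetherian by Cohen's theorem.

Let $H=A+\sum_{u\in U_n}Au$. Then $I=(t-c_n)H$ is an ideal of $A$ with reduction $(t-c_n)$. If $H^r=H^{r+1}$, evaluation at $c_n$ shows that $L$ is spanned over $K_n$ by the monomials in $U_n$ of degree at most $r$. The monomials with all exponents less than $p$ form a basis and $L^p\subseteq K_n$, so $r\geq n(p-1)$. \qed

\section{Multiplicity and reduction number}\label{mrn}

Since polarization is not available, we look directly for integral equations that are linear in each of several elements. We descend a vanishing product of linear factors, an idea familiar from the proof of Noether's bound by Fogarty and Benson (see \cite{fogarty}).

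\begin{Proposition}\label{multilinear}
Let $A$ be a complete local domain with algebraically closed residue field $k$ and multiplicity $e$. For all $b_1,\ldots,b_e\in\overline{A}$,
\[
b_1\cdots b_e\in\sum_{U\subsetneq\{1,\ldots,e\}}A\prod_{i\in U}b_i.
\]
In particular $\sigma(A)\leq e$.
\end{Proposition}

\demo The first assertion gives $H^e=H^{e-1}$ for every $A$-module $H$ with $A\subseteq H\subseteq\overline{A}$, and so implies the second. Let $F$ be the quotient field of $A$. Let $x_1,\ldots,x_n$ be a system of parameters generating a reduction of the maximal ideal.

Suppose first that $A$ contains a field. Then $A$ is finite over $R=k[[x_1,\ldots,x_n]]$, and $[F:K]=e$, where $K$ is the quotient field of $R$. Let $\overline{K}$ be an algebraic closure of $K$. The commuting operators $b_i$ preserve a complete flag $0=F_0\subset\cdots\subset F_e$ of the $\overline{K}$-vector space $F\otimes_K\overline{K}$. Let $\lambda_i$ be the eigenvalue of $b_i$ on $F_i/F_{i-1}$. It satisfies every equation that $b_i$ satisfies over $R$, so $R'=R[\lambda_1,\ldots,\lambda_e]$ is finite over $R$. We have
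\[
\prod_{i=1}^e(b_i\otimes1-1\otimes\lambda_i)=0\quad\mbox{in }F\otimes_RR'\subseteq F\otimes_K\overline{K}.
\]
A regular ring containing a field is a direct summand of its finite extensions (\cite{hochster}). So there is an $R$-linear map $\pi:R'\to R$ with $\pi(1)=1$. Expanding the product and applying $1\otimes\pi$ gives the assertion.

Suppose now that $A$ has mixed characteristic. The map $S=W(k)[[X_1,\ldots,X_n]]\to A$, $X_i\mapsto x_i$, is finite. Its kernel is a prime of height one, generated by some $f\notin pS$. Let $R=S/fS$, with quotient field $K$, and set $\rho=[F:K]$. The valuation $m$ of $f(0)$ is the length of $R/(x_1,\ldots,x_n)$. Since $R$ is Cohen-Macaulay,
\[
e=e(x_1,\ldots,x_n;A)=\rho\cdot e(x_1,\ldots,x_n;R)=\rho m.
\]
Relabel the given elements as $b_{j,\tau}$, where $1\leq j\leq m$ and $\tau$ runs over the $\rho$ embeddings of $F$ in $\overline{K}$ over $K$. Let $C\subseteq\overline{A}$ be the $A$-algebra they generate. For each $j$, the element
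\[
v_j=\prod_\tau\big(b_{j,\tau}\otimes1-1\otimes\tau(b_{j,\tau})\big)\in C\otimes_RR^+
\]
vanishes in the localization $F\otimes_K\overline{K}=\prod_\tau\overline{K}$. Hence there is $c\in S\setminus fS$ with $cv_j=0$ for all $j$.

Take $\Omega$ and $\xi_1,\ldots,\xi_r$ from Theorem~\ref{split}, and set $C_\Omega=C\otimes_S\Omega$. For $j\leq r$, let $\lambda_{j,\tau}\in\Omega$ lift the image of $\tau(b_{j,\tau})$ under $R^+\to\Omega/\xi_j\Omega$. For $j>r$, set $\lambda_{j,\tau}=0$. Put
\[
w_j=\prod_\tau(b_{j,\tau}\otimes1-1\otimes\lambda_{j,\tau})\in C_\Omega.
\]
For $j\leq r$, the map $C\otimes_RR^+\to C_\Omega/\xi_jC_\Omega$ sends $v_j$ to the class of $w_j$, so $cw_j\in\xi_jC_\Omega$. Therefore
\[
c^rw_1\cdots w_m\in\xi_1\cdots\xi_rC_\Omega=fC_\Omega=0.
\]
Now $c$ is a non zero divisor on $C$, and by flatness on $C_\Omega$. So $w_1\cdots w_m=0$. Let $L\subseteq C$ be the $S$-module generated by the proper subproducts of $b_1\cdots b_e$. Expanding $w_1\cdots w_m$ shows that $b_1\cdots b_e\otimes1$ vanishes in $(C/L)\otimes_S\Omega$. By faithful flatness, $b_1\cdots b_e\in L$. \qed

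\begin{Theorem}\label{mult}
Let $A$ be a noetherian local ring. Then
\[
\ud_A(\overline{A})\leq\sigma(A)\leq\adeg(\widehat{A})<\infty.
\]
In particular, if $\widehat{A}$ is unmixed, then $\ud_A(\overline{A})\leq\sigma(A)\leq e(A)$.
\end{Theorem}

\demo An equality $I^a=xI^{a-1}$ can be checked after a faithfully flat extension. So Proposition~\ref{devissage} gives $\sigma(A)\leq\Sigma(A')$ for every noetherian faithfully flat $A$-algebra $A'$, where $\Sigma$ is computed over $A'$.

Suppose first that $(A,\fm,k)$ is a complete domain. It is finite over a subring $R=V[[y_1,\ldots,y_s]]$, where $V$ is $k$ or a Cohen ring of $k$. Let $V'\supseteq V$ be the corresponding ring for an algebraic closure of $k$. Set $R'=V'[[y_1,\ldots,y_s]]$ and $A'=A\otimes_RR'$. Then $A'$ is a complete local ring, flat over $A$, with maximal ideal $\fm A'$ and algebraically closed residue field. Thus $e(A')=e(A)$. As $A$ embeds in a finite free $R$-module, $A'$ embeds in a finite free $R'$-module, so $A'$ is unmixed. By Proposition~\ref{multilinear},
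\[
\sigma(A)\leq\Sigma(A')\leq\adeg(A')=e(A')=e(A).
\]
For arbitrary $A$, apply this to the domains $\widehat{A}/\fp$ to obtain $\sigma(A)\leq\Sigma(\widehat{A})\leq\adeg(\widehat{A})$. \qed

\begin{Remark}{\rm
The bound is attained for every multiplicity $e$ and every dimension $n\geq1$. The ring $A=k[[t^e,t^{e+1},z_2,\ldots,z_n]]$ has multiplicity $e$ and $\overline{A}/\fm\overline{A}=k[t]/(t^e)$. So $t$ satisfies no integral equation of degree less than $e$, and $\ud_A(\overline{A})=\sigma(A)=e$.}
\end{Remark}

\section{Uniform Artin-Rees numbers}\label{uar}

We now apply the preceding bound to the Artin-Rees lemma.

\begin{Theorem}\label{ar}
Let $A$ be a noetherian local ring, $N\subsetneq M$ finitely generated $A$-modules and $a=\adeg(\widehat{M/N})$. If an ideal $I$ has a principal reduction with respect to $M/N$, then, for all $n\geq a$,
\[
I^nM\cap N=I^{n-a}(I^aM\cap N).
\]
\end{Theorem}

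\demo By faithful flatness we may assume that $A$ is complete. Then $s=\Sigma(M/N)\leq a$ by Theorem~\ref{mult}. Set $N_n=I^nM\cap N$. It suffices to show that $N_n\subseteq IN_{n-1}$ for $n>s$.

Let $(x)$ be the reduction. The first assertion of Proposition~\ref{devissage} gives $I^sM=xI^{s-1}M+N_s$, whence $I^nM=xI^{n-1}M+I^{n-s}N_s$. Write $u\in N_n$ as $u=xv+w$, with $v\in I^{n-1}M$ and $w\in I^{n-s}N_s\subseteq IN_{n-1}$. The class of $v$ in $M/N$ lies in $I^s(M/N)$ and is killed by $x$. By the second assertion of Proposition~\ref{devissage} it is zero. Thus $v\in N_{n-1}$ and $u\in IN_{n-1}$. \qed

\begin{Remark}{\rm
Over any noetherian ring, the same proof works with $a=\Sigma(M/N)$ whenever this number is finite. It is finite if $A$ is excellent. Indeed, let $D$ be a noetherian domain whose integral closure is generated by $v_1,\ldots,v_\mu$. Given $b_1,\ldots,b_\mu\in\overline{D}$, write $b_iv_i=\sum_jc_{ij}v_j$ with $c_{ij}\in D$. Then $\det(\delta_{ij}b_i-c_{ij})=0$, so $\sigma(D)\leq\mu$ (compare \cite{dgh}, Corollary~5.2).}
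\end{Remark}

Recall that the relation type $\rt(I)$ is the least $r\geq1$ such that the equations of the Rees algebra of $I$ are generated in degrees at most $r$. For $A\supset\bq$, formula \eqref{formula} remains true with $\rt(I)$ in place of $\rn(I)+1$ (\cite{gp}, Remark~7.2). For two-generated regular ideals without a principal reduction, \cite{gp} proves statements modulo the maximal ideal (Proposition~7.3 and Theorem~8.6). Our last example shows that the unrestricted statements are false, even for a hypersurface domain with finite integral closure.

\begin{Example}\label{two}{\rm
Let $k$ be any field, $P=k[[s,t,a,b]]$, $\fa=(a^4-b^3)$ and $A=P/\fa$. For $m\geq1$, let
\[
I_m=(a^2s-b^2t^m,\ a^2t+abs^m)\subset P.
\]
Then $\rt(I_mA)\geq m+2$, and $I_m^n\cap\fa\neq I_m(I_m^{n-1}\cap\fa)$ for some $n\geq m+2$. Hence the pair $\fa\subset P$ has no uniform Artin-Rees number for two-generated ideals.}
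\end{Example}

\demo Put $a=z^3$ and $b=z^4$. Then $A$ is the subring of $B=k[[s,t,z]]$ formed by the series in which $z$, $z^2$ and $z^5$ have coefficient zero. We have $I_mA=(z^6u,z^6v)$, where $u=s-t^mz^2$ and $v=t+s^mz$ form a regular sequence in $B$. So the ideal of equations of its Rees algebra is $\mathcal{K}=fB[X,Y]\cap A[X,Y]$, where
\[
f=vX-uY=f_0+f_1z+f_2z^2,\qquad f_0=tX-sY,\quad f_1=s^mX,\quad f_2=t^mY.
\]
Write a form in $\mathcal{K}$ as $fh$, where $h=\sum h_iz^i$ and $h_i\in k[[s,t]][X,Y]$. Define $\varphi(fh)=h_3(s,t)\in k[[s,t]]$, by substituting $X=s$ and $Y=t$. The coefficient of $z^5$ in $fh$ vanishes, that is,
\begin{equation}\label{z5}
f_0h_5+f_1h_4+f_2h_3=0.
\end{equation}
The same substitution gives $s^{m+1}h_4(s,t)+t^{m+1}h_3(s,t)=0$. Thus all values of $\varphi$ lie in $(s^{m+1})$, and
\[
\varphi(X\mathcal{K}_{m+1}+Y\mathcal{K}_{m+1})\subseteq(s,t)s^{m+1}.
\]
On the other hand, take
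\[
h_3=X^{m+1},\qquad h_4=-Y^{m+1},\qquad h_5=-XY\,\frac{(tX)^m-(sY)^m}{tX-sY},
\]
and $h=h_3z^3+h_4z^4+h_5z^5$. Then \eqref{z5} holds and $fh$ is divisible by $z^3$, so $fh\in\mathcal{K}_{m+2}$. Since $\varphi(fh)=s^{m+1}$, this equation is not in $X\mathcal{K}_{m+1}+Y\mathcal{K}_{m+1}$. Hence $\rt(I_mA)\geq m+2$.

The two generators of $I_m$ are coprime polynomials, so they form a regular sequence in $P$ and $\rt(I_m)=1$. By \cite{gp}, Remark~3.1 and Proposition~3.3, $\rt(I_mA)$ is at most the maximum of $\rt(I_m)$ and the least $r$ such that $I_m^n\cap\fa=I_m(I_m^{n-1}\cap\fa)$ for all $n>r$. Therefore $r\geq m+2$. \qed

\end{document}
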